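\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand\RR{\mathbb{R}}
\newcommand\PP{\mathbb{P}}
\newcommand\EE{\mathbb{E}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\FF{\mathbb{F}}
\newcommand\cV{\mathcal{V}}
\newcommand\cN{\mathcal{N}}
\newcommand\cF{\mathcal{F}}
\newcommand\e{{\mathrm e}}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title{Loss of Ballisticity for\\ Step Reinforced Random Walks on Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A step reinforced random walk repeats, with probability $p$, one of its earlier steps chosen uniformly at random. On a lattice, this makes the walk super-diffusive when $p>1/2$. We show that on a group, the same mechanism can destroy ballisticity. There is a Cayley graph of degree $8$ on which the simple random walk has positive speed, whereas the reinforced walk has a.s.\ speed zero for every $p>1/2$, and lower speed zero for $p=1/2$. For $p<1/2$, the two speeds agree in probability on every Cayley graph. Ballisticity is thus universal exactly in the regime of the noise reinforced Brownian motion.

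\medskip\noindent
{\bfseries Keywords:} Reinforcement, Elephant Random Walk, Random Walk on Groups, Speed, Entropy.

\medskip\noindent
{\bfseries Mathematics Subject Classification:} 60G50; 60B15; 60K35; 20F69.
\end{abstract}

\section{Introduction}

The subject of this work is the law of large numbers for a random walk with memory on a group. Let $G$ be an infinite group with a finite symmetric generating set $\Sigma$. Write $|\cdot|$ for the word length and $\mu$ for the uniform law on $\Sigma$. If $X_1,X_2,\ldots$ are i.i.d.\ with law $\mu$, then the simple random walk $S(n)=X_1\cdots X_n$ has a deterministic \textit{speed}
$$\ell=\lim_{n\to\infty}n^{-1}|S(n)|\qquad\text{a.s.},$$
and it is called ballistic when $\ell>0$. Now fix $p\in[0,1)$ and set $\hat X_1=X_1$. For $n\geq2$, let $\hat X_n$ be a uniform sample from $\hat X_1,\ldots,\hat X_{n-1}$ with probability $p$, and let $\hat X_n=X_n$ otherwise. The products
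$$\hat S(n)=\hat X_1\cdots\hat X_n$$
form the \textit{step reinforced random walk}. On the line, Bertoin \cite{Ber} proved that its behavior is universal among step laws with finite variance. The scaling limit is a noise reinforced Brownian motion for $p<1/2$, and the fluctuations are of order $n^p$ for $p>1/2$.

We ask what remains universal when it is the group that varies, and consider the most basic property, ballisticity. Earlier results suggest that memory has no effect on it. Mukherjee \cite{Muk} showed that on Cayley trees, $\hat S$ has speed $\ell$ for every $p<1$. Peres and Qin \cite{PQ} obtained exponential decay of the transition probabilities on every non-amenable Cayley graph, so $\hat S$ is always ballistic there. Qin \cite{Qin} proved that on $\ZZ^d$, $d\geq3$, the range grows at a linear rate which does not depend on $p$. We shall see that nonetheless, ballisticity survives on all Cayley graphs if and only if $p<1/2$. For $p>1/2$, the memory which accelerates a walk on a lattice can reduce a positive speed to zero.

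The case $p<1/2$ follows quickly from a comparison with independent steps, of the kind used by Curien and Laulin \cite{CL} and Qin \cite{Qin}. Our contribution is the converse. The difficulty is that the conditional law of the next step converges to $\mu$ at a polynomial rate. The group must detect this vanishing bias almost as soon as any statistical test could, and then respond by losing nearly all the entropy of the walk, although a drift usually helps a walk to escape.

We use a permutational wreath product and estimate its entropy by following particles on a Schreier graph, as in Bartholdi and Erschler \cite{BE} and Amir and Vir\'ag \cite{AV}. The lamps are vectors, so that entropy is governed by a linear rank; this point of view appears in the work of Erschler and Frisch \cite{EF} on linear groups. The main new ingredient is a family of subspaces whose span \textit{shrinks} when they are sampled with more randomness. Without bias they are in general position. With a bias, the dimension of their span is bounded by the survival probability of a critical branching process.

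\section{Some general facts}

In this section $(G,\Sigma)$ is arbitrary. Let $\cF_n=\sigma(\hat X_1,\ldots,\hat X_n)$ and write $\|\cdot\|$ for the Euclidean norm on $\RR^\Sigma$. The conditional law of $\hat X_{n+1}$ given $\cF_n$ is
$$\mu_n=(1-p)\mu+\frac pn\sum_{i=1}^n\delta_{\hat X_i},$$
and it satisfies
\begin{equation}\label{E:rec}
\mu_{n+1}-\mu=\frac{n+p}{n+1}(\mu_n-\mu)+\frac p{n+1}\left(\delta_{\hat X_{n+1}}-\mu_n\right).
\end{equation}
The following facts are known from the theory of urns (see \cite{Jan,BB}); we recall why they hold.

\begin{lemma}\label{L:urn}
We have $\mu_n\to\mu$ a.s. Moreover:
\begin{enumerate}
\item If $p<1/2$, then $\EE(\|\mu_n-\mu\|^2)=O(1/n)$.
\item If $p=1/2$, then $\sqrt{n/\ln n}\,(\mu_n-\mu)$ converges in distribution.
\item If $p>1/2$, then $n^{1-p}(\mu_n-\mu)$ converges a.s.
\end{enumerate}
In (ii) and (iii), the coordinates of the limit are a.s.\ pairwise distinct.
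\end{lemma}

\begin{proof}
Let $c_n=\prod_{i=1}^{n-1}\frac{i+p}{i+1}\sim c\,n^{p-1}$. By \eqref{E:rec}, $(\mu_n-\mu)/c_n$ is a martingale with increments $O(n^{-p})$. This gives the first claim by Azuma's inequality, (i) by orthogonality, and (iii) by boundedness in $L^2$. The martingale central limit theorem gives (ii), with a Gaussian limit whose covariance is a positive multiple of that of $\delta_{X_1}$. Its coordinates are therefore distinct.

Finally, let $p>1/2$ and $h=\mathbf 1_\sigma-\mathbf 1_{\sigma'}$ with $\sigma\neq\sigma'$. By \cite[Section 3]{Ber} (see also \cite{Bus}), the limit of $n^{-p}\sum_{i\leq n}h(\hat X_i)$ is $\sum_iR_ih(X_i)$. Here $R_i$ is the limit of $n^{-p}$ times the number of uses of $X_i$ up to time $n$, and $(R_i)$ is independent of $(X_i)$. If the total number of steps is run as a Yule process with rate $1$, then the number of uses of a fresh step is a Yule process with rate $p$. Hence $R_i>0$ for each of the infinitely many fresh steps. By L\'evy's criterion for series of independent discrete variables, the conditional law of the sum given $(R_i)$ has no atom.
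\end{proof}

Over a short enough stretch of time, the law of the steps may be frozen.

\begin{lemma}\label{L:freeze}
For $N\leq m$, the total variation distance between $\mu_m^{\otimes N}$ and the conditional law of $(\hat X_{m+1},\ldots,\hat X_{m+N})$ given $\cF_m$ is at most
$$\frac Cm\left(N^{3/2}\|\mu_m-\mu\|+N\right),$$
where $C$ depends only on $p$ and $\#\Sigma$.
\end{lemma}

\begin{proof}
From \eqref{E:rec}, $\EE(\|\mu_{m+i}-\mu_m\|^2\mid\cF_m)\leq Cm^{-2}(i^2\|\mu_m-\mu\|^2+i)$. Since $\mu_m\geq(1-p)\mu$, the chain rule bounds the relative entropy with respect to $\mu_m^{\otimes N}$ by a constant times the sum of these quantities over $i<N$. Apply Pinsker's inequality.
\end{proof}

We next record what can be said about the speed on every Cayley graph.

\begin{proposition}\label{P:gen}
For every $p<1$, we have $\limsup_n|\hat S(n)|/n\leq\ell$ a.s. If $p<1/2$, then $|\hat S(n)|/n\to\ell$ in probability.
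\end{proposition}

\begin{proof}
Fix $\delta\in(0,1)$. Cutting the walk into long blocks and applying Hoeffding's inequality, we get $\PP(|S(n)|>(\ell+\delta)n)\leq\e^{-cn}$ for some $c>0$ and all large $n$. Let $\mathcal L_n$ be the density of the first $n$ reinforced steps with respect to $\mu^{\otimes n}$, evaluated at these steps. Then
$$\PP\left(|\hat S(n)|>(\ell+\delta)n,\ \mathcal L_n\leq\e^{cn/2}\right)\leq\e^{-cn/2}.$$
As $\mu_n\to\mu$, we have $\mathcal L_n=\e^{o(n)}$ a.s., and the first claim follows.

For $p<1/2$, the relative entropy of $(\hat X_i)_{\delta n<i\leq n}$ with respect to $(X_i)_{\delta n<i\leq n}$ is at most $\#\Sigma\sum_{\lfloor\delta n\rfloor\leq i<n}\EE(\|\mu_i-\mu\|^2)$. This is bounded in $n$ by Lemma \ref{L:urn}(i). Hence events whose probability tends to $0$ for the independent steps have the same property for the reinforced ones. In particular, $n^{-1}|\hat S(\lfloor\delta n\rfloor)^{-1}\hat S(n)|\to(1-\delta)\ell$ in probability. Let $\delta\to0$.
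\end{proof}

\section{A phase transition for the speed}

On $\ZZ$, the process $\hat S$ is the elephant random walk of Sch\"utz and Trimper \cite{ST}, as observed by K\"ursten \cite{Kur}. On a Cayley graph of degree $d$, it is the elephant random walk of \cite{Muk} with memory parameter $q=p+(1-p)/d$. The value $p=1/2$ corresponds to $q=(d+1)/(2d)$.

For the simple random walk, theorems of Kaimanovich and Vershik, Derriennic, and Varopoulos state that $\ell>0$ if and only if the graph carries a non-constant bounded harmonic function; see \cite{KV} and \cite[Chapter 14]{LP}. By Proposition \ref{P:gen}, reinforcement never creates ballisticity, and weak reinforcement never destroys it. Our main result is that strong reinforcement can.

\begin{theorem}\label{T}
There is a Cayley graph of degree $8$ with $\ell>0$ on which the following holds.
\begin{enumerate}
\item If $0\leq p<1/2$, then $|\hat S(n)|/n\to\ell$ in probability.
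\item If $p=1/2$, then $\liminf_n\EE(|\hat S(n)|)/n=0$, and hence $\liminf_n|\hat S(n)|/n=0$ a.s.
\item If $1/2<p<1$, then $|\hat S(n)|/n\to0$ a.s.
\end{enumerate}
\end{theorem}

\begin{corollary}
Let $p\in[0,1)$. The equivalence
$$\liminf_{n\to\infty}n^{-1}\EE(|\hat S(n)|)>0\quad\Longleftrightarrow\quad\ell>0$$
holds on every Cayley graph if and only if $p<1/2$.
\end{corollary}

\begin{remark}
By \cite{PQ}, the group in Theorem \ref{T} is necessarily amenable. We do not determine the upper limit in (ii), nor whether the convergence in (i) is almost sure.
\end{remark}

Theorem \ref{T} is proved in the next section. The following picture may help the reader. The group moves particles on a half-line. A particle at the origin occasionally adds a vector to a register that it carries, and the entropy of the walk is essentially the dimension spanned by these vectors. Each vector is a function of digits, and the $j$-th digit of a particle is resampled when that particle reaches a distant site $x_j$.

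A digit is a pair $(z,\theta)$. It selects in $V\otimes\cdots\otimes V$ the subspace of tensors whose $\theta$-th factor lies on a line indexed by $z$. If $\theta$ stays fixed, then up to $\dim V$ such subspaces are linearly independent. If each sample has a new $\theta$, they are coordinate subspaces for a common basis, and they overlap like independent random subsets. Over many digits, these overlaps remove most of the dimension. We let $\theta$ change only when the particle goes round a long cycle. This is rare for the simple random walk, but frequent under the bias $n^{p-1}\gg n^{-1/2}$ of Lemma \ref{L:urn}(iii).

\section{Proof of the phase transition}

We first construct the group and describe the motion of one particle. We then treat independent steps, without and with a bias, and finally return to the reinforced walk.

\subsection{Construction of the group}

The construction has stages $k=1,2,\ldots$. Put $k_j=2^{2^j}$, and let $K_k$ be the smallest power of $2$ which is at least
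$$\min\left\{(k+1)^2,\ \min_{j\geq1}(j+1)^22^{|k-k_j|}\right\}.$$
The dips at the $k_j$ are needed only for $p=1/2$. We have
\begin{equation}\label{E:K}
K_k\geq K_1=4,\qquad\frac14\leq\frac{K_{k+1}}{K_k}\leq4,\qquad\sum_k\frac1{K_k}<\infty.
\end{equation}
When a stage is fixed we omit the index $k$, and set
$$J=K^{10},\qquad I=J^5,\qquad Q=3^{J^2}.$$

\paragraph{The vector spaces.}
Let $V=\FF_Q^J$ and $e(z)=(1,z,\ldots,z^{J-1})\in V$. Let $W_1,\ldots,W_J$ be copies of $V^{\otimes I}$, with factors indexed by $\ZZ/I\ZZ$, and put $W=W_1\otimes\cdots\otimes W_J$. These tensor products are over $\FF_Q$. The abelian group $A=\FF_Q^*\times\ZZ/I\ZZ$ acts on each $W_j$: the element $(z,\theta)$ applies $\mathrm{diag}(1,z,\ldots,z^{J-1})$ to every factor, and rotates the factors by $\theta$.

Let $E(z,\theta)\subset W_j$ be the tensor product of the line $\FF_Qe(z)$ in position $\theta$ and of $V$ in all other positions. It is the image of $E(1,0)$ under $(z,\theta)$. Put $E=E(1,0)^{\otimes J}\subset W$.

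We now regard $E$ and $W$ as spaces over $\FF_3$. Let $r=\dim E=J^{2+J(I-1)}$, and define
$$R=\FF_3^r,\qquad T=R\otimes_{\FF_3}W,\qquad\Lambda=\dim T=r^2J^J.$$
Choose bases $(\alpha_i)$ of $R$ and $(\beta_i)$ of $E$, and set $v_k=\sum_i\alpha_i\otimes\beta_i\in T$.

Both $r$ and $\Lambda$ are powers of $2$. Identify a space of dimension $2^q$ with $(\FF_3^2)^{\otimes q}$. Its \textit{Pauli generators} are the $2q$ involutions which apply
$\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ or $\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$
to one factor. They commute up to sign, and their $4^q$ products, taken modulo sign, form a basis of the full matrix algebra. In particular, the images of $v_k$ under the $r^2$ products of Pauli generators of $R$ form a basis of $R\otimes E$.

Let $M_k=T_1\otimes\cdots\otimes T_k$ and $D_k=\dim M_k$, with $M_0=\FF_3$. Embed $M_{k-1}$ in $M_k$ by tensoring with $v_k$, and let $M=\bigcup_kM_k$ and $v=v_1\otimes v_2\otimes\cdots\in M$. The restricted product $\Gamma=\bigoplus_k\GL(T_k)$ acts linearly on $M$. We use the affine group $M\rtimes\Gamma$, with law $(m,\gamma)(m',\gamma')=(m+\gamma m',\gamma\gamma')$.

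\paragraph{The graph.}
With $L=4^{69}$, define at stage $k$
\begin{gather*}
a=\frac{LD_{k-1}}K,\qquad\Delta=\frac a{K^{67}},\qquad x_1=\frac{ar^2}K,\qquad x_{j+1}=\frac{J^j}{K^7}\,x_1\quad(1\leq j\leq J),\\
b=x_{J+1}=\frac{\Lambda a}{K^8}=\frac{LD_k}{K^9},\qquad a'=\Big(1+\frac1K\Big)a,\qquad b'=\Big(1+\frac1K\Big)b.
\end{gather*}
These are even integers, $\Delta_{k+1}\geq2\Delta_k$, and
$$a<a'<x_1<\cdots<x_J<b<b'<a_{k+1}.$$
The spaces $R$ and $T$ have at most $K^{65}$ Pauli generators each. Assign those of $R$ to the sites $a+\Delta,a+2\Delta,\ldots$, which lie in $(a,a')$. Assign those of $T$ to $b+\Delta,b+2\Delta,\ldots$, which lie in $(b,b')$. These \textit{Pauli sites}, together with $a,a',x_1,\ldots,x_J,b,b'$, are the \textit{marked} sites of stage $k$. The origin is marked too. A marked site of stage $k$ is at distance at least $\Delta_k$ from every other marked site.

The graph $\cV$ is the half-line $\ZZ_+$, with an oriented cycle of length $K^{20}b$ attached at each of $x_1,\ldots,x_J$, at every stage.

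We shall often use that
\begin{equation}\label{E:growth}
\max_{i\leq k}\Lambda_i=a_k^{o(1)},\qquad\text{and hence}\qquad a_{k+1}=a_k^{1+o(1)}.
\end{equation}
Indeed, $\ln\Lambda\asymp K^{60}\ln K$ and $K_i\leq2(k+1)^2$ for $i\leq k$, while $K_i\geq k^2/4$ for all but $O(\ln k)$ indices $i\in[k/2,k)$. Thus $\ln D_{k-1}\geq ck\max_{i\leq k}\ln\Lambda_i$ for large $k$. Note that $K,J^J,I,Q$ and $r$ are all at most $\Lambda$.

\paragraph{The generators.}
We define five permutations of $\cV$, acting on the right. The involution $s_0$ exchanges $2i$ and $2i+1$, and $s_1$ exchanges $2i+1$ and $2i+2$, for all $i\geq0$. The permutation $t$ rotates every cycle by one unit. All other vertices are fixed, and $u$ and $w$ fix every vertex. Next, define labels $\varphi(x,\sigma)\in M\rtimes\Gamma$ as follows:
\begin{itemize}
\item $\varphi(0,w)$ is the translation by $v$;
\item at a Pauli site $x$, $\varphi(x,u)$ is the Pauli generator assigned to $x$;
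\item $\varphi(x_j,u)=(\zeta,0)\in A$ and $\varphi(x_j,t)=(1,1)\in A$, both acting on the factor $W_j$ of that stage, where $\zeta$ generates $\FF_Q^*$.
\end{itemize}
All other labels are trivial. Let $\sigma\in\{s_0,s_1,t,u,w\}$ act on $\cV\times(M\rtimes\Gamma)$ by
$$(x,g)\sigma=(x\sigma,\,g\varphi(x,\sigma)).$$
Our group $G$ is generated by these five permutations, and
$$\Sigma=\{s_0,s_1,t^{\pm1},u^{\pm1},w^{\pm1}\}.$$

Place a particle with trivial label at each vertex. An element $g\in G$ is determined by the final position $xg$ and the final label $(m_g(x),\gamma_g(x))$ of each particle $x$. We call $m_g\in\bigoplus_{x\in\cV}M$ the \textit{lamps} of $g$, and $(xg,\gamma_g(x))_{x\in\cV}$ its \textit{linear part}. The lamps change only at a step $w^{\pm1}$. The particle at the origin then \textit{writes}: it adds $\pm\gamma v$ to its lamp, where $\gamma\in\Gamma$ is its current linear label.

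\subsection{On the motion of one particle}

Let the steps be i.i.d.\ with a law $\nu\geq\mu/2$ on $\Sigma$, and put
$$\varepsilon(\nu)=|\nu(t)-\nu(t^{-1})|.$$
From now on, constants $C$ depend neither on $\nu$ nor on the stage. Observed on the half-line, a particle is a reversible walk with conductances $\nu(s_0)$ and $\nu(s_1)$, so it is recurrent.

Number its writes $0,1,2,\ldots$. Let $\xi_i\in\Gamma$ be the linear label collected between the writes $i-1$ and $i$, and let $H_i$ be the largest site of $\ZZ_+$ visited in between. The pairs $(\xi_i,H_i)$ are i.i.d. A step from $0$ starts an excursion reaching $y$ with probability equal to the effective conductance between $0$ and $y$. Hence, for even $y$,
\begin{equation}\label{E:H}
\PP(H_i\geq y)=\frac1{1+\kappa y},\qquad\kappa=\frac{\nu(w)+\nu(w^{-1})}2\left(\frac1{\nu(s_0)}+\frac1{\nu(s_1)}\right).
\end{equation}
Here $\kappa\geq1/8$, and $\kappa=2$ when $\nu=\mu$.

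Set $\gamma_i=\xi_1\cdots\xi_i$, with $\gamma_0$ the identity. Given a marked site $y>0$, split $\{0,1,\ldots\}$ into intervals by starting a new one at each $i$ with $H_i\geq y$. We call these intervals \textit{$y$-epochs}, and the corresponding pairs $(\xi_i,H_i)$ \textit{$y$-cuts}. The \textit{span} of an epoch is the linear span of its vectors $\gamma_iv$. We record two immediate facts.

\begin{enumerate}[label=(\alph*)]
\item The dimensions of the spans of the successive $y$-epochs are i.i.d., and independent of the i.i.d.\ sequence of $y$-cuts. Indeed, each dimension depends only on the increments inside the epoch.
\item For $y<y'$, the number of $y$-epochs in a $y'$-epoch is geometric on $\{1,2,\ldots\}$, with mean $(1+\kappa y')/(1+\kappa y)\in[y'/(2y),\,y'/y]$.
\end{enumerate}

A \textit{sojourn} at a marked site begins when the particle arrives there from another marked site, and ends when it next reaches a different one. The \textit{itinerary} is the chronological list of the sites of the sojourns and of the writes. If $x$ is a Pauli site or one of $x_1,\ldots,x_J$, let $A_x$ be the abelian group generated by the labels at $x$.

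\begin{lemma}\label{L:soj}
Given the itinerary, the linear labels collected during different sojourns are independent, and the law of each depends only on its site $x$. This law is at least $1-\delta_x$ times the uniform law on $A_x$, where
$$\delta_x=\frac C\Delta\ \text{ at a Pauli site},\qquad\delta_x=\frac{C(QI)^3}{\varepsilon(\nu)\Delta}\ \text{ at }x_1,\ldots,x_J.$$
If the labels $\varphi(x_j,t)$ are erased, the same holds at $x_j$ with $A_x=\FF_Q^*$ and $\delta_x=CQ^3/\Delta$.
\end{lemma}

\begin{proof}
A sojourn consists of i.i.d.\ excursions from $x$, including those of one step, up to the first excursion that reaches another marked site. This last one collects no label, and its destination is independent of the earlier excursions. The first assertion thus follows from the strong Markov property.

Let $q\leq C/\Delta$ be the probability that an excursion is the last, and let $\pi(g)$ be the probability that it is not and has label $g$. The Fourier coefficient of the label of the sojourn at a character $\chi$ is
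$$\frac q{q+\sum_g\pi(g)(1-\chi(g))}.$$
We have $\pi(\varphi(x,u))\geq1/16$. An excursion into a cycle collects $(1,\pm1)$ if it goes round, and nothing otherwise. By the gambler's ruin formula, one of these two labels has probability at least $\varepsilon(\nu)$. A non-trivial $\chi$ satisfies $1-\mathrm{Re}\,\chi(g)\geq(\#A_x)^{-2}$ at one of the generators just listed. Fourier inversion gives the bounds.
\end{proof}

We may therefore attach to the sojourns independent coins, independent of the itinerary, such that a sojourn at $x$ is \textit{successful} with probability $(1-\delta_x)^+$, and its label is then uniform on $A_x$.

Fix a stage. The $x_{j+1}$-epochs inside the first $b$-epoch, $0\leq j\leq J$, form a tree under inclusion; we call them its nodes of \textit{level} $j$. The root has level $J$, and the leaves are the $x_1$-epochs. This is a branching process whose offspring numbers are geometric with means at most $J$. The $W_j$-component of $\gamma_i$ is constant along a node of level $j-1$, and we call this element of $A$ the \textit{digit} of the node. If a leaf $\lambda$ and its ancestors have digits $(z_1,\theta_1),\ldots,(z_J,\theta_J)$, set
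$$E_\lambda=E(z_1,\theta_1)\otimes\cdots\otimes E(z_J,\theta_J).$$
Put $B=M_{k-1}\otimes R\otimes E$. For every $i\in\lambda$ we have
\begin{equation}\label{E:leaf}
\gamma_iv\in\gamma_iB=M_{k-1}\otimes R\otimes E_\lambda.
\end{equation}

\begin{lemma}\label{L:digits}
Assume either that $\nu=\mu$, and put $A'=\FF_Q^*\times\{0\}$, or that $\varepsilon(\nu)\geq\Lambda/a$, and put $A'=A$. One can construct new digits which, given the tree, are i.i.d.\ and uniform on $A'$, with the following property. Outside an event of probability at most $C/J$, the new spaces $E_\lambda$ are the images of the true ones under a single automorphism of $W$.
\end{lemma}

\begin{proof}
Suppose first that $\varepsilon(\nu)\geq\Lambda/a$. Each node of level $j-1$, except the first one, begins with a cut that visits $x_j$. Consider the first sojourn at $x_j$ in that cut, and if it is unsuccessful, replace its label by an independent uniform variable. Given the itinerary, the increments between consecutive digits of each level are now all independent and uniform. Acting with an independent uniform element of $A^J$ makes the first digits uniform as well. The expected number of non-root nodes is at most $J^{J+1}$, so a replacement is needed with probability at most
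$$\frac{CJ^{J+1}(QI)^3K^{67}}\Lambda=\frac{CJ(QI)^3K^{67}}{r^2}\leq\frac CJ.$$

Now let $\nu=\mu$. The expected time spent at $x_j$ before hitting $b$ is at most $8b$. Each step from $x_j$ starts a tour of its cycle with probability $2/(8K^{20}b)$. So with probability at least $1-2/J$, no cycle of this stage is toured before $b$ is hit, and erasing the labels $\varphi(x_j,t)$ does not affect the digits. After erasing them, we argue as above. The error is now $CJ^{J+1}Q^3/\Delta$, which is at most $C/J$ by \eqref{E:growth}.
\end{proof}

\subsection{Positive speed when there is no bias}

We shall need an averaging bound. Over $\mathbb C$, for an irreducible action, it follows from Schur's lemma. Over a finite field we use instead the classical argument of the maximal destabilizing subspace.

\begin{lemma}\label{L:twirl}
Let a finite group act linearly on a finite-dimensional space, and suppose that every non-zero invariant subspace has dimension at least $D$. If $P$ is a uniform element of the group, then for all subspaces $U$ and $U'$,
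$$\EE(\dim(PU\cap U'))\leq\frac{\dim U\,\dim U'}D.$$
\end{lemma}

\begin{proof}
The function $\psi(Y)=\EE(\dim(PU\cap Y))$ is invariant under the group, and $\psi(Y+Y')+\psi(Y\cap Y')\geq\psi(Y)+\psi(Y')$. Let $c$ be the maximum of $\psi(Y)/\dim Y$ over $Y\neq0$. The inequality shows that a sum of maximizers is a maximizer. The sum $Y_0$ of all maximizers is invariant, whence $c=\psi(Y_0)/\dim Y_0\leq\dim U/D$.
\end{proof}

\begin{proposition}\label{P:pos}
The simple random walk on $(G,\Sigma)$ has speed $\ell>0$.
\end{proposition}

\begin{proof}
Take $\nu=\mu$. Let $\rho(y)$ be the expected dimension of the span of a $y$-epoch, and put $f(y)=\rho(y)/(1+2y)>0$. The dimension of a span is the number of its vectors $\gamma_iv$ which are not combinations of later vectors of the epoch. By \eqref{E:H} and the Markov property, $f(y)$ is therefore the probability that $v$ is not a combination of the later vectors of the first $y$-epoch. As $y\to\infty$, it decreases to
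$$f(\infty)=\PP(v\notin\Span\{\gamma_iv:i\geq1\}).$$
We shall prove in three steps that
\begin{equation}\label{E:stage}
f(a_{k+1})\geq(1-C/K_k)f(a_k).
\end{equation}

\medskip\noindent\textit{From $a$ to $x_1$.}
Let $Z$ be the number of $a$-epochs in the first $x_1$-epoch, and $m=\EE(Z)\leq r^2/K$. The span of the $i$-th one lies in $M_{k-1}\otimes P_iv_k$, where $P_i$ is a product of Pauli generators of $R$. Spans whose $P_i$ are distinct modulo sign are in direct sum.

Given $Z$, the $Z-1$ cuts are i.i.d.\ and conditioned on $a\leq H<x_1$. By \eqref{E:H}, Lemma \ref{L:soj} and \eqref{E:growth}, with probability at least $1-C/K$ such a cut reaches $a'$ and its first sojourns at all Pauli sites in $(a,a')$ are successful. The next $P_i$ is then uniform modulo sign, independently of the earlier ones. So the expected number of distinct classes is at least
$$(1-C/K)m-\frac{\EE(Z(Z-1))}{2r^2}\geq(1-C'/K)m.$$
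Keep one epoch for each class. Facts (a) and (b) give $f(x_1)\geq(1-C/K)f(a)$.

\medskip\noindent\textit{From $x_1$ to $b$.}
Now let $m$ be the expected number of leaves, so that $m\geq K^{-7}J^J/2$. Let $F\leq J^J$ be the largest number of leaves whose spaces $E_\lambda$ are in direct sum. A largest family can be chosen as a function of the $x_1$-cuts, so \eqref{E:leaf} and (a) give $\rho(b)\geq\EE(F)\rho(x_1)$. We claim that
\begin{equation}\label{E:F}
\EE(F)\geq(1-C/K)m.
\end{equation}

By Lemma \ref{L:digits}, at a cost of $CJ^{J-1}\leq Cm/K$ we may assume that all $\theta$'s vanish and that the $z$'s are i.i.d.\ uniform. Then $F$ is the rank over $\FF_Q$ of the vectors $e(z_1)\otimes\cdots\otimes e(z_J)$ attached to the leaves. Every minor is a polynomial of degree at most $J^{J+2}$ in the digits. By the Schwartz--Zippel lemma \cite{Sch}, such a polynomial, if non-zero, vanishes at the random digits with probability at most $J^{J+2}/(Q-1)\leq C/J$. It thus suffices to choose digits, as a function of the tree, for which the expected rank is at least $(1-C/K)m$. We choose them in a fixed set of $J$ elements of $\FF_Q^*$. The corresponding vectors $e(z)$ form a basis of $V$, so the rank is the number of distinct words $(z_1,\ldots,z_J)$ carried by the leaves.

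The number of leaves below a node of level $j\geq1$ is geometric with mean at most $K^{-7}J^j$. Whenever it exceeds $K^{-6}J^j$, delete all these leaves. The expected number deleted is at most $J(K+1)\e^{1-K}m\leq Cm/K$.

A \textit{box} of level $j$ is the set of nodes of level $j$ with a given word $(z_{j+1},\ldots,z_J)$. Its \textit{load} is $J^{-j}$ times the number of remaining leaves below it. The box of level $J$ has load at most $K^{-6}$. Given a box of level $j\geq2$, assign digits to the children of its nodes one at a time, always putting the child in the least loaded of the $J$ sub-boxes. The resulting loads differ from each other by at most $K^{-6}$, and their average is the load of the parent box.

Along a uniformly chosen sequence of nested boxes, the load is thus a martingale with increments bounded by $K^{-6}$. All loads at level $1$ are at most $JK^{-6}=K^4$. By Azuma's inequality, the proportion of them that exceed $1$ is at most $\e^{-K^2/8}$. These boxes contain at most $J^JK^4\e^{-K^2/8}\leq Cm/K$ leaves in total. Every other box of level $1$ has at most $J$ leaves, and we give them distinct digits $z_1$. This proves \eqref{E:F}, and so $f(b)\geq(1-C/K)f(x_1)$.

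\medskip\noindent\textit{From $b$ to $a_{k+1}$.}
Since $\rho$ is non-decreasing, $f(b')\geq(1-1/K)f(b)$. Let $Z$ be the number of $b'$-epochs in the first $a_{k+1}$-epoch, and $m=\EE(Z)$. Their spans lie in $M_k$.

Consider one of the $Z-1$ cuts between them, with label $\xi$. After hitting $b'_k$, the particle returns to $0$. For each $i\leq k$, follow this return from its first visit to $b'_i$ until its first visit to $b_i$. During this passage it visits every Pauli site in $(b_i,b'_i)$, and it collects no other label of stage $i$. Call stage $i$ \textit{stirred} if the first sojourns of the passage at these sites are all successful. These events are independent, and stage $i$ fails to be stirred with probability at most $CK_i^{132}/a_i$. By \eqref{E:growth},
$$\EE\Big(\prod_{i\text{ not stirred}}\Lambda_i\Big)\leq\prod_{i\geq1}\left(1+\frac{CK_i^{132}\Lambda_i}{a_i}\right)<\infty.$$

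Condition on the itinerary, on the coins, and on all labels except those of these first sojourns in the stirred stages. Then $\xi=\pm\xi'P\xi''$ as an operator on $M_k$, where $\xi'$ and $\xi''$ are fixed and $P$ is uniform in the group generated by the Pauli generators of the stirred spaces $T_i$. This group spans the full matrix algebra of the stirred factors. Its non-zero invariant subspaces therefore have dimension at least $D_k/\prod_{i\text{ not stirred}}\Lambda_i$.

Apply Lemma \ref{L:twirl} and (a). Given $Z\geq n$, the intersection of the $n$-th span with the sum of the previous ones has expected dimension at most $C(n-1)\rho(b')^2/D_k$. Summing over $n$,
$$\rho(a_{k+1})\geq m\rho(b')\left(1-\frac{Cm\rho(b')}{D_k}\right).$$
Finally, $m\rho(b')\leq1+2a_{k+1}\leq CD_k/K$ by \eqref{E:K}. This completes the proof of \eqref{E:stage}.

\medskip
It follows from \eqref{E:stage} and \eqref{E:K} that $f(\infty)>0$. Return to the walk on $G$, and condition on its steps, with $w$ and $w^{-1}$ not distinguished. The lamps of $S(n)$ are then a sum, with independent fair signs, of known vectors $\delta_x\otimes\gamma v$, one for each write. Their conditional entropy is at least $\ln2$ times the rank of these vectors.

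The vectors which are not combinations of later vectors of the same particle are linearly independent. Each step produces one with probability $f(\infty)/4$. So the entropy of $S(n)$ is at least $nf(\infty)(\ln2)/4$. It is also at most $\ln(n+1)+\EE(|S(n)|)\ln8$, whence $\ell\geq f(\infty)/12$.
\end{proof}

\subsection{Small speed when the bias is frozen}

We start with the estimate that distinguishes the two situations.

\begin{lemma}\label{L:collapse}
If $\varepsilon(\nu)\geq\Lambda/a$, then $\EE\left(\dim\sum_\lambda E_\lambda\right)\leq CJ^{-1}\dim W$.
\end{lemma}

\begin{proof}
By Lemma \ref{L:digits}, we may take the digits i.i.d.\ and uniform on $A$. For a set $\cN$ of nodes of level $j$, let $U(\cN)\subset W_1\otimes\cdots\otimes W_j$ be the sum of the spaces $E(z_1,\theta_1)\otimes\cdots\otimes E(z_j,\theta_j)$ over the leaves below $\cN$. Let $d(\cN)\in[0,1]$ be its relative dimension. At level $0$, this is the indicator that $\cN\neq\emptyset$.

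Suppose that the children of the nodes in $\cN$ have pairwise distinct $\theta$'s. For each child, with digit $(z,\theta)$, choose a basis of the $\theta$-th factor of $W_j$ that contains $e(z)$. Choose any basis in the remaining factors. In the resulting tensor basis of $W_j$, each child's space $E(z,\theta)$ is a coordinate subspace. Hence
$$U(\cN)=\bigoplus_\beta U(\cN_\beta)\otimes\beta,$$
where $\beta$ ranges over this basis and $\cN_\beta$ is the set of children whose space contains $\beta$. For uniform $\beta$, each child belongs to $\cN_\beta$ independently with probability $1/J$. So $d(\cN)$ is the mean of $d$ over this thinning of the children. If two $\theta$'s coincide, we just use $d(\cN)\leq1$.

Perform an independent percolation with parameter $1/J$ on the tree, and let $\cN_j$ be the nodes of level $j$ connected to the root. Iterating the above gives
$$\EE(d(\cN_J))\leq\PP(\cN_0\neq\emptyset)+\sum_{j=1}^J\PP(\text{two children of }\cN_j\text{ have the same }\theta).$$
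The process $\#\cN_J,\#\cN_{J-1},\ldots$ is dominated by the critical Galton--Watson process whose offspring law is a geometric law of mean $J$, thinned by $1/J$. Its survival probabilities satisfy $1/\pi_{i+1}=1/\pi_i+1-1/J$, so $\pi_J=1/J$. Its second moments up to generation $J$ are at most $1+2J$. The number of children of $\cN_j$ therefore has second moment at most $6J^3$, and the last sum is at most $6J^4/I=6/J$.
\end{proof}

A $b$-epoch contains of the order of $D_k/K^9$ writes. By Lemma \ref{L:collapse}, the expected dimension of its span is only $O(D_k/K^{10})$. We now turn this into a bound on the word length.

\begin{proposition}\label{P:bias}
Fix $\eta\in(0,1/2)$, and let $S_\nu$ be the random walk on $G$ with step law $\nu$. As $k\to\infty$, we have $\EE(|S_\nu(N)|)=o(N)$, uniformly over all $N$ and $\nu$ such that
\begin{equation}\label{E:window}
\Lambda_k^3a_k^2\leq N\leq a_k^{1/\eta},\qquad\varepsilon(\nu)\geq\Lambda_k/a_k,\qquad\|\nu-\mu\|\leq N^{-\eta}.
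\end{equation}
\end{proposition}

\begin{proof}
We shall find a deterministic set $\mathcal A\subset G$ such that
\begin{equation}\label{E:small}
\ln\#\mathcal A=o(N)\qquad\text{and}\qquad\PP(S_\nu(N)\in\mathcal A)\to1.
\end{equation}
This suffices. Indeed, the Varopoulos--Carne bound \cite[Chapter 13]{LP} states that $\PP(S(N)=g)\leq2\exp(-|g|^2/(2N))$, and $\nu\leq(1+8N^{-\eta})\mu$. Hence for every $\delta>0$,
$$\PP(S_\nu(N)\in\mathcal A,\ |S_\nu(N)|\geq\delta N)\leq\e^{o(N)-\delta^2N/2}\to0.$$

Let $k^*$ be the last stage with $\Delta_{k^*}\leq3N$. Call the origin and the marked sites of stages at most $k^*$ \textit{near}, and the other marked sites \textit{remote}. By \eqref{E:growth}, $k^*=O(\ln N)$ and $\max_{i\leq k^*}\Lambda_i=N^{o(1)}$. So there are $N^{o(1)}$ near sites. Let $\cV^*$ be the set of vertices within distance $2N$ of a near site; it contains no remote site. With $\Gamma^*=\prod_{i\leq k^*}\GL(T_i)$, we have
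\begin{equation}\label{E:count}
\ln\#(\cV^*\times\Gamma^*)\leq N^{o(1)}.
\end{equation}
Put $d_N=N^{1-\eta/2}$.

\medskip\noindent\textit{The lamps.}
Let $y\in\{x_1,b\}$, and count over all particles the $y$-epochs begun by time $N$. At most one write occurs at each step. So by \eqref{E:H}, the expected number of epochs whose last write occurs by time $N$ is at most $N/(1+\kappa y)$. Each of the other epochs has its own particle, which at time $N$ is below $b$ or on a cycle attached below $b$. There are at most $3K^{30}b\leq CN/b$ such vertices. The expected number of $y$-epochs begun by time $N$ is thus at most $CN/y$.

For each $x_1$-epoch begun by time $N$, let $x$ be the starting vertex of its particle, and $\gamma$ the linear label of that particle at the first write of the epoch. Then $(x,\gamma)\in\cV^*\times\Gamma^*$. By \eqref{E:leaf}, the lamps of $S_\nu(N)$ belong to the sum $\mathcal U$ of the spaces $\delta_x\otimes\gamma B$. Group these spaces by $b$-epochs. Each $b$-epoch begins at a stopping time, so Lemma \ref{L:collapse} yields
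$$\EE(\dim\mathcal U)\leq\frac{CN}b\cdot\frac{D_k}J\leq\frac{CN}K.$$
Since $N/x_1\leq N^{1-\eta}$, with probability tending to $1$ the space $\mathcal U$ is specified by at most $d_N$ pairs $(x,\gamma)$ and has dimension at most $N/\sqrt K$. By \eqref{E:count}, on this event the lamps take at most
$$\exp(d_NN^{o(1)})\,3^{N/\sqrt K}=\e^{o(N)}$$
values.

\medskip\noindent\textit{The linear part.}
Consider two auxiliary copies of $\ZZ$. On the first, $s_0$ and $s_1$ act by the same exchanges as before, now for all $i\in\ZZ$. On the second, $t$ acts by unit translation. The other generators act trivially. Both motions have drift at most $2N^{-\eta}$ per step. By Azuma's inequality, with probability tending to $1$, both trajectories from $0$ have diameter at most $d_N$ up to time $N$. The same then holds from every starting point, because each action commutes with a transitive group of isometries. We work on this event, and distinguish three kinds of particles.

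A particle which starts at distance greater than $d_N$ from all marked sites never meets one. Its label is trivial, and its final position is determined by the endpoints of the two auxiliary trajectories.

At most $d_NN^{o(1)}$ particles start within distance $d_N$ of a near site. Their final positions and linear labels lie in $\cV^*\times\Gamma^*$. This leaves $\exp(d_NN^{o(1)})$ possibilities.

A particle which starts within distance $d_N$ of a remote site $x$ stays within distance $2N$ of $x$. Since $x$ is even, this neighborhood is a copy of a neighborhood of $0$ in one of two fixed models: the first auxiliary line, or the two auxiliary lines glued at $0$. As $A_x$ is abelian, the label of the particle is determined by its initial and final positions and by the algebraic number of its $u$-steps at $x$. It suffices to record these data for $O(d_N)$ particles in the two models, once for all remote sites. This leaves $\exp(O(d_N\ln N))$ possibilities.

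The linear part thus takes $\e^{o(N)}$ values on our event, and \eqref{E:small} follows.
\end{proof}

\subsection{Reduction to the case of a frozen bias}

Propositions \ref{P:pos} and \ref{P:gen} give $\ell>0$ and Theorem \ref{T}(i). For the other two parts, we cut the reinforced walk into blocks and write
$$Y_{m,N}=N^{-1}|\hat S(m)^{-1}\hat S(m+N)|\in[0,1].$$
By Lemma \ref{L:freeze} and Proposition \ref{P:bias}, on the event that $N$ and $\nu=\mu_m$ satisfy \eqref{E:window},
\begin{equation}\label{E:block}
\EE(Y_{m,N}\mid\cF_m)\leq o(1)+\frac Cm\left(N^{3/2}\|\mu_m-\mu\|+N\right).
\end{equation}
Here $N\leq m$, the constant $C$ may depend on $p$, and $o(1)$ is deterministic and tends to $0$ as $k\to\infty$.

\begin{proof}[Proof of Theorem \ref{T}(iii)]
Since $p>1/2$, we can choose exponents with
$$2-2p<2\alpha<\beta<\frac{4-2p}3<1.$$
Let $n$ run through the powers of $2$. Put $N=\lfloor n^\beta\rfloor$, and let $k$ be the last stage with $a_k\leq n^\alpha$. By \eqref{E:growth}, $a_k=n^{\alpha+o(1)}$ and $\Lambda_k=n^{o(1)}$. Call $m\in[n,2n]$ \textit{favorable} if
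$$\varepsilon(\mu_m)\geq n^{p-1}/\ln n\qquad\text{and}\qquad\|\mu_m-\mu\|\leq n^{p-1}\ln n.$$
This event is in $\cF_m$. By Lemma \ref{L:urn}(iii), a.s.\ every $m\in[n,2n]$ is favorable once $n$ is large.

For large $n$ and favorable $m$, \eqref{E:window} holds with $\eta=(1-p)/2$. The right-hand side of \eqref{E:block} then tends to $0$ uniformly, because $3\beta/2+p-2<0$. Apply Azuma's inequality and the Borel--Cantelli lemma to the variables $Y_{m,N}\mathbf 1_{\{m\text{ favorable}\}}$, for $m=n+iN$ and $0\leq i<\lfloor n/N\rfloor$. Their sum is a.s.\ $o(n/N)$, and therefore
$$\max_{n\leq m\leq2n}|\hat S(n)^{-1}\hat S(m)|=o(n)\qquad\text{a.s.}$$
Summing over dyadic intervals gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T}(ii)]
Take $k=k_j$ and let $j\to\infty$. Then $K\leq2(j+1)^2$, so $\ln\Lambda$ is at most polynomial in $j$, whereas $\ln a\geq c\,2^{2^j}$. Thus $\Lambda=(\ln a)^{o(1)}$. Put
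$$N=\Lambda^3a^2\qquad\text{and}\qquad n=\lfloor a^2\sqrt{\ln a}\rfloor,$$
so that $N=o(n)$. Fix $\delta\in(0,1)$. For $m\in[\delta n,n]$, we have $\sqrt{(\ln m)/m}\asymp(\ln a)^{1/4}/a$. By Lemma \ref{L:urn}(ii), with probability tending to $1$ uniformly in such $m$,
$$\varepsilon(\mu_m)\geq(\ln a)^{1/5}/a\qquad\text{and}\qquad\|\mu_m-\mu\|\leq(\ln a)^{1/3}/a.$$
On this event \eqref{E:window} holds with $\eta=1/3$, and the last term in \eqref{E:block} is at most $(\ln a)^{-1/6+o(1)}$. Hence $\EE(Y_{m,N})\to0$ uniformly for $m\in[\delta n,n]$. Summing over blocks gives $\EE(|\hat S(n)|)\leq(\delta+o(1))n$. Since $\delta$ is arbitrary, $\EE(|\hat S(n)|)/n\to0$ along this sequence. The almost sure statement follows from Fatou's lemma.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AV} G. Amir and B. Vir\'ag. Speed exponents of random walks on groups. \textit{Int. Math. Res. Not.} (2017), 2567--2598.

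\bibitem{BE} L. Bartholdi and A. Erschler. Poisson--Furstenberg boundary and growth of groups. \textit{Probab. Theory Related Fields} 168 (2017), 347--372.

\bibitem{BB} E. Baur and J. Bertoin. Elephant random walks and their connection to P\'olya-type urns. \textit{Phys. Rev. E} 94 (2016), 052134.

\bibitem{Ber} J. Bertoin. Universality of noise reinforced Brownian motions. In \textit{In and Out of Equilibrium 3: Celebrating Vladas Sidoravicius}, Birkh\"auser, 2021.

\bibitem{Bus} S. Businger. The shark random swim (L\'evy flight with memory). \textit{J. Stat. Phys.} 172 (2018), 701--717.

\bibitem{CL} N. Curien and L. Laulin. Recurrence of the plane elephant random walk. arXiv:2310.10314.

\bibitem{EF} A. Erschler and J. Frisch. Poisson boundary of group extensions. Preprint, 2022.

\bibitem{Jan} S. Janson. Functional limit theorems for multitype branching processes and generalized P\'olya urns. \textit{Stochastic Process. Appl.} 110 (2004), 177--245.

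\bibitem{KV} V. A. Kaimanovich and A. M. Vershik. Random walks on discrete groups: boundary and entropy. \textit{Ann. Probab.} 11 (1983), 457--490.

\bibitem{Kur} R. K\"ursten. Random recursive trees and the elephant random walk. \textit{Phys. Rev. E} 93 (2016), 032111.

\bibitem{LP} R. Lyons and Y. Peres. \textit{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Muk} S. S. Mukherjee. Elephant random walks on infinite Cayley trees. arXiv:2509.03048.

\bibitem{PQ} Y. Peres and S. Qin. Transition probabilities of step-reinforced random walks. arXiv:2604.07227.

\bibitem{Qin} S. Qin. Cover times and ranges of elephant random walks. arXiv:2609.17264.

\bibitem{ST} G. M. Sch\"utz and S. Trimper. Elephants can always remember: exact long-range memory effects in a non-Markovian random walk. \textit{Phys. Rev. E} 70 (2004), 045101.

\bibitem{Sch} J. T. Schwartz. Fast probabilistic algorithms for verification of polynomial identities. \textit{J. ACM} 27 (1980), 701--717.

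\end{thebibliography}

\end{document}
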